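\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\U}{\mathcal U}
\newcommand{\UD}{\dot{\mathcal U}}
\newcommand{\A}{\mathcal A}
\newcommand{\UA}{{}_{\A}\dot{\mathbf U}}
\newcommand{\Af}{{}_{\A}\mathbf f}
\newcommand{\one}{\mathbf 1}
\newcommand{\ket}[1]{|#1\rangle}
\DeclareMathOperator{\HOM}{HOM}
\DeclareMathOperator{\END}{END}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}

\title{A state sum approach to categorification of quantum $\mathfrak{sl}(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof that the Khovanov--Lauda 2-category categorifies idempotented quantum $\mathfrak{sl}(n)$ over any field.
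\end{abstract}

\tableofcontents

\section{Introduction}

In this paper we give a short proof of the theorem of Khovanov and Lauda \cite{KL3} that identifies the integral idempotented form $\UA$ of quantum $\mathfrak{sl}_n$ with the Grothendieck ring of a diagrammatic 2-category. We start, as they do, from the categorification of one half of the quantum group \cite{KL1,KL2}.

A root datum and a field $\Bbbk$ determine a graded 2-category $\U$, recalled in Section~\ref{def}. Its 1-morphisms are built from words in letters $E_i,F_i$, and its 2-morphisms are combinations of planar diagrams. Each graded space of 2-morphisms between words contains a set $B$ of diagrams, indexed by matchings of the endpoints, dots and bubbles. The graphical calculus is called \emph{nondegenerate} if all the sets $B$ are bases. Writing $\UD$ for the Karoubi envelope and $\A=\mathbb Z[q,q^{-1}]$, there is a homomorphism of $\A$-algebras
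\[
\gamma:\UA\longrightarrow K_0(\UD)
\]
which sends each word to its class. We prove the three main results of \cite{KL3} in their original generality.

\begin{thm}\label{surj}
For every root datum and every field, $\gamma$ is onto.
\end{thm}

\begin{thm}\label{inj}
Whenever the graphical calculus is nondegenerate, $\gamma$ is one-to-one.
\end{thm}

\begin{thm}\label{nondeg}
For $\mathfrak{sl}_n$ the graphical calculus is nondegenerate over every field.
\end{thm}

Combining them gives the categorification theorem.

\begin{prop}\label{iso}
Over every field, $\gamma:\UA(\mathfrak{sl}_n)\to K_0(\UD(\mathfrak{sl}_n))$ is an isomorphism.
\end{prop}

Theorems \ref{surj} and \ref{inj} are proved together in Section~\ref{bij}, by filtering both sides by the length of words. This makes no use of the bilinear form on $\dot{\mathbf U}$, of its graphical formula, or of its nondegeneracy, which \cite{KL3} draws from the theory of canonical bases.

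Theorem~\ref{nondeg} is proved in Section~\ref{rep}. We let $\U$ act by explicit matrices on paths in the grid $\{0,\dots,n-1\}^N$. Dots are diagonal and sideways crossings are Cauchy matrices. The relations between upward and downward strands reduce to partial fractions, and a single matrix entry detects the leading term of a linear combination of elements of $B$. Apart from standard algebra, the inputs are results of \cite{KL1,KL2} on the rings $R(\nu)$ and a classical fact about arcs in a disc. They are stated where they are used.

Three earlier proofs of nondegeneracy should be mentioned. The original one constructs bimodule maps between cohomology rings of iterated flag varieties, first ordinary and then equivariant, and passes through a signed variant of $\U$. Webster \cite{We} treats all Cartan data, by mapping $\U$ to a completed 2-category of a larger Kac--Moody algebra and using categorified highest weight modules. Dupont \cite{Du} treats simply-laced data by rewriting theory. Our nondegeneracy proof needs none of these constructions. It covers only $\mathfrak{sl}_n$, and does not replace \cite{We,Du} in other types.

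Several ideas are borrowed. Our matrices are modelled on the equivariant representation of \cite{KL3}, localized at the torus fixed points. Passing to generic eigenvalues of the dots is the theme of \cite{We} and of Rose and Wedrich \cite{RoWe}, and the resulting sums over labellings resemble the foam evaluation of Robert and Wagner \cite{RoWa}. The generating function notation follows \cite{BSW}. The filtrations by crossings and by length occur in \cite{La,KL3}, and we use the second in the manner of triangular bases \cite{EL,Br,BWW}. The two lemmas of Section~\ref{rels} are known \cite{La,KL3,BE}; we include proofs.

\section{Graphical calculus and the Grothendieck ring}

Throughout this section the root datum is arbitrary. Its Cartan datum is $(I,\cdot)$ and its weight lattice is $X$. Put $\lambda_i=\langle i,\lambda\rangle$ and $d_{ij}=-2\,i\cdot j/i\cdot i$. Define
\[
Q_{ij}(u,v)=\begin{cases}0&i=j,\\ 1&i\cdot j=0,\\ u^{d_{ij}}+v^{d_{ji}}&i\cdot j<0,\end{cases}
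\qquad
A_{ij}(u,v)=\begin{cases}(u-v)^{-2}&i=j,\\ Q_{ij}(u,v)&i\ne j.\end{cases}
\]
Note that $A_{ij}(u,v)=A_{ji}(v,u)$. Rational functions of $u$ are expanded in powers of $u^{-1}$. For such a series $f$, let $\Res f$ be the coefficient of $u^{-1}$ and $[f]_+$ the polynomial part. Thus $[f]_+(x)=\Res\frac{f(u)}{u-x}$.

\subsection{The 2-category $\U$}\label{def}

The objects of $\U$ are the weights. The 1-morphisms are direct sums of shifts of words $w\one_\lambda$ in the letters $E_i,F_i$, drawn as upward and downward strands of color $i$. The rightmost region has weight $\lambda$, and the weight increases by the simple root $i$ as we cross $E_i$ from right to left. We write $\HOM$ and $\END$ for spaces of 2-morphisms of all degrees.

The 2-morphisms are generated by the dot $x:E_i\to E_i$ of degree $i\cdot i$, the crossing $\psi:E_iE_j\to E_jE_i$ of degree $-i\cdot j$, and the cups and caps
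\begin{align*}
\eta&:\one_\lambda\to F_iE_i\one_\lambda,&\epsilon'&:F_iE_i\one_\lambda\to\one_\lambda&&\text{of degree }\tfrac{i\cdot i}2(1+\lambda_i),\\
\eta'&:\one_\lambda\to E_iF_i\one_\lambda,&\epsilon&:E_iF_i\one_\lambda\to\one_\lambda&&\text{of degree }\tfrac{i\cdot i}2(1-\lambda_i).
\end{align*}
Products denote vertical composition, with the rightmost factor at the bottom. A numerical subscript gives the position of a generator, counted from the left. The sideways crossings
\[
\sigma=\epsilon_3\psi_2\eta_1:E_iF_j\to F_jE_i,\qquad
\sigma'=\epsilon'_1\psi_2\eta'_3:F_jE_i\to E_iF_j
\]
have degree zero. The relations of \cite[Definition 3.1]{KL3} can be written as follows.

\begin{itemize}
\item[(U1)] The pairs $(\eta,\epsilon)$ and $(\eta',\epsilon')$ satisfy the zigzag identities. Rotating $x$ or $\psi$ through $180^\circ$ gives the same result with either pair. Hence isotopic diagrams are equal.

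\item[(U2)] On $E_iE_j$ we have $\psi^2=Q_{ij}(x_1,x_2)$ and $x_1\psi-\psi x_2=\psi x_1-x_2\psi=\delta_{ij}$. On $E_iE_jE_k$,
\[
\psi_1\psi_2\psi_1-\psi_2\psi_1\psi_2=\delta_{ik}\,\frac{Q_{ij}(x_1,x_2)-Q_{ij}(x_3,x_2)}{x_1-x_3}.
\]

\item[(U3)] There are mutually inverse series $c_i(u)=u^{-\lambda_i}(1+O(u^{-1}))$ and $\bar c_i(u)$ with coefficients in $\END(\one_\lambda)$ such that the dotted circles are
\[
\epsilon x_1^k\eta'=\Res u^kc_i(u),\qquad \epsilon'x_2^k\eta=\Res u^k\bar c_i(u)\qquad(k\ge0).
\]
These conditions determine the remaining coefficients, the fake bubbles, as polynomials in dotted circles. We call all the coefficients \emph{bubbles}.

\item[(U4)] On $E_i$ the right and left curls are
\[
\epsilon_2\psi_1\eta'_2=-[c_i]_+(x),\qquad \epsilon'_1\psi_2\eta_1=[\bar c_i]_+(x).
\]
The bubbles lie to the right of the strand in the first formula and to the left in the second.

\item[(U5)] If $i\ne j$, then $\sigma$ and $\sigma'$ are mutually inverse. If $i=j$, then
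\[
\sigma'\sigma=-1+\Res\Big(\bar c_i(u)\,\frac1{u-x_1}\,\eta'\epsilon\,\frac1{u-x_1}\Big),\qquad
\sigma\sigma'=-1+\Res\Big(c_i(u)\,\frac1{u-x_2}\,\eta\epsilon'\,\frac1{u-x_2}\Big).
\]
\end{itemize}

The relations have a \emph{mirror symmetry}: reflect in a vertical line, negate the weights, and change the sign of every crossing of equal colors. It exchanges $c_i$ and $\bar c_i$.

Let $\Pi_\lambda$ be the polynomial ring on the non-leading coefficients of the series $c_i$, $i\in I$. These generators have positive degree. For any $i$, the non-leading coefficients of $\bar c_i$ may be used instead.

\subsection{Two consequences of the relations}\label{rels}

\begin{lem}\label{decomp}
If $\lambda_i\ge0$, then $E_iF_i\one_\lambda\cong F_iE_i\one_\lambda\oplus\one_\lambda^{\oplus[\lambda_i]_i}$. If $\lambda_i\le0$, then $F_iE_i\one_\lambda\cong E_iF_i\one_\lambda\oplus\one_\lambda^{\oplus[-\lambda_i]_i}$. Here the quantum integer records the grading shifts.
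\end{lem}

\begin{proof}
By mirror symmetry assume $\lambda_i\ge0$. For $0\le s<\lambda_i$ put
\[
\pi_s=\epsilon x_1^s,\qquad \iota_s=[u^{-s-1}\bar c_i]_+(x_1)\,\eta'.
\]
Then (U5) reads $-\sigma\sigma'=1$ and $-\sigma'\sigma=1-\sum_s\iota_s\pi_s$. Since $u^sc_i=O(u^{-1})$,
\[
\pi_s\iota_t=\Res\big(u^sc_i\,[u^{-t-1}\bar c_i]_+\big)=\Res u^{s-t-1}=\delta_{st}.
\]
So the identity of $E_iF_i\one_\lambda$ is a sum of orthogonal idempotents with images $F_iE_i\one_\lambda$ and shifts of $\one_\lambda$. The shifts are the degrees $\frac{i\cdot i}2(1-\lambda_i+2s)$ of the $\pi_s$.
\end{proof}

\begin{lem}\label{slide}
Let $y$ be the dot on an upward strand of color $j$. Let $c^L$ and $c^R$ be the series $c_i$ placed to its left and right. Then $c^L(u)=A_{ij}(u,y)\,c^R(u)$. In particular, a bubble on either side of a strand is a polynomial in the dot and the bubbles on the other side.
\end{lem}

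\begin{proof}
Let $\mu$ be the weight on the left and put $P=c^L-A_{ij}(u,y)c^R$. The leading terms cancel, so $P=O(u^{-\mu_i-1})$. Write $\tr$ for closing the rightmost strand of a diagram to the right.

We first show that $P$ is a polynomial in $u$. Place a clockwise $i$-circle carrying a polynomial $f(x)$ to the left of the strand; it equals $\Res fc^L$. Push its descending side across the strand by (U5). For $i\ne j$ this gives
\[
\Res fc^L=\tr\big(\psi f(x_1)\psi\big)=\Res f(u)Q_{ij}(u,y)c^R.
\]
For $i=j$ it gives
\[
\Res fc^L=-\tr\big(\psi f(x_1)\psi\big)+f(y)\Res\frac{c^R}{(u-y)^2}.
\]
In this case $\psi f(x_1)\psi=\frac{f(x_1)-f(x_2)}{x_1-x_2}\psi$ by (U2). Also $\tr(x_2^k\psi)=-\Res\frac{u^kc^R}{u-y}$, by induction from (U4) and $x_2\psi=\psi x_1-1$. Hence $\tr(\psi f(x_1)\psi)=-\Res\frac{(f(u)-f(y))c^R}{(u-y)^2}$. In both cases $\Res fP=0$ for all $f$, so $P$ is a polynomial.

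Consequently $P=0$ if $\mu_i\ge0$. For $i=j$, mirror symmetry takes the assertion to an equivalent one with $2-\mu_i$ in place of $\mu_i$. This settles the case $i=j$.

For $i\ne j$, add an upward $i$-strand on the left, with dot $x$, and give it a right curl. Push the curl across the $j$-strand by (U5) and apply (U2) and (U4):
\begin{align*}
[c^L]_+(x)&=-\tr(\psi_2\psi_1\psi_2)
=-\tr(\psi_1\psi_2\psi_1)+\Res\frac{Q_{ij}(u,y)-Q_{ij}(x,y)}{u-x}\,c^R\\
&=Q_{ij}(x,y)\Res\frac{c^R}{u-x}+\Res\frac{Q_{ij}(u,y)-Q_{ij}(x,y)}{u-x}\,c^R
=[Q_{ij}(u,y)c^R]_+(x).
\end{align*}
Thus $P(x)=0$ on $E_iE_j$. Add $k$ dots to the $i$-strand and close it to the left. We obtain $\Res u^kP\bar c^L=0$ for every $k\ge0$. Since $P\bar c^L=O(u^{-1})$, it vanishes, and so does $P$.
\end{proof}

\subsection{Spanning sets}

Regard dots and bubbles as decorations, and call the remaining system of curves the \emph{shape} of a diagram. A shape is \emph{minimal} if it has no closed curves, no arc crosses itself, and no two arcs cross twice. Two of its arcs then cross exactly when their endpoints interlace.

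For each matching of the endpoints that respects colors and orientations, choose a minimal shape and mark a point on each arc. The set $B$ consists of these shapes, with any numbers of dots at the marked points and a monomial of $\Pi_\lambda$ in the rightmost region.

A \emph{triangle move} pushes a strand across a crossing, through a triangular face. We use the following classical theorem.

\begin{thm}[Ringel \cite{Ri}; see \cite{GS}]\label{ringel}
Two minimal systems of arcs in a disc with the same matching of endpoints are related by isotopies and triangle moves.
\end{thm}

\begin{lem}\label{top}
By isotopies, triangle moves, and erasing circles that bound a face, any shape can be turned into a minimal shape or into one with a monogon or bigon face.
\end{lem}

\begin{proof}
Call a shape \emph{good} if this is possible. Bend all endpoints to the top and build the shape from the bottom, adding one cup, crossing or cap at a time. Monogon and bigon faces survive these additions. So it suffices to show that one addition to a minimal shape $D$, at positions $k,k+1$, is good.

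Two observations will be used. An arc of $D$ with adjacent endpoints meets no other arc. If the arcs ending at $l,l+1$ cross, then by Theorem~\ref{ringel} we may assume that $D$ is a minimal shape followed by a crossing at $l,l+1$.

Adding a cup gives a minimal shape. Adding a crossing gives a monogon if $k,k+1$ are joined, a bigon if their arcs cross, and a minimal shape otherwise. Hence cups and crossings preserve goodness.

For a cap, use induction on the number of arcs plus crossings of $D$. Take an arc with endpoints $s<t$ and $t-s$ least.

Suppose $t=s+1$, so the arc is a cup. If $s=k$ we get a circle, and if $s=k\pm1$ a zigzag. Otherwise the cup commutes with the cap and induction applies.

Suppose $t>s+1$. Every arc ending between $s$ and $t$ crosses the chosen arc. So for either $l=s$ or $l=t-1$ we may assume that $D$ ends with a crossing at $l,l+1$. If $l=k$ we get a monogon. If $|l-k|\ge2$, the crossing commutes with the cap and induction applies. The only remaining case is $s=k-1$, $t=k+2$. By Theorem~\ref{ringel} we may then draw the chosen arc close to the top, where it forms a bigon with the cap.
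\end{proof}

\begin{prop}\label{span}
For any choices made, $B$ spans $\HOM(w\one_\lambda,w'\one_\lambda)$.
\end{prop}

\begin{proof}
Let $V_\ell$ be the span of diagrams with at most $\ell$ crossings, and consider a diagram with $\ell$ crossings modulo $V_{\ell-1}$. Dots pass through crossings by (U2), and bubbles pass through strands by Lemma~\ref{slide}. So any face can be cleared of decorations. By (U2), (U4) and (U5), a diagram with a monogon or bigon face lies in $V_{\ell-1}$.

We claim that triangle moves are valid modulo $V_{\ell-1}$. If the triangle is not cyclically oriented, the move is a rotation of the last relation in (U2). If it is cyclically oriented, the move is a rotation of the move between
\[
T=\sigma'_1\psi_2\sigma_1\quad\text{and}\quad T'=\sigma_2\psi_1\sigma'_2\qquad\text{on }E_iF_jE_k .
\]
The noncyclic case says that $\psi_2\sigma_1\sigma_2-\sigma_1\sigma_2\psi_1$ is a combination of diagrams without crossings. Multiply by $\sigma_1'$ on the left and $\sigma_2'$ on the right to get
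\[
T\,\sigma_2\sigma_2'\equiv\sigma_1'\sigma_1\,T'\pmod{V_2}.
\]
Now apply (U5). The identity terms give $T$ and $T'$ with the same sign, since both double crossings have colors $j,k$. The other terms have three crossings and contain the shape of $\psi_2\sigma_1\eta_2$ or of $\epsilon_1\sigma_2\psi_1$. Each of these has a bigon, so those terms lie in $V_2$. This proves the claim.

By Lemma~\ref{top} and Theorem~\ref{ringel}, our diagram is congruent to a combination of the chosen minimal shapes with decorations. Move the bubbles to the right and the dots to the marked points, and use induction on $\ell$.
\end{proof}

The degrees in $B$ are bounded below, and each occurs finitely often. They do not depend on the choices, because triangle moves preserve degree. So if one choice of $B$ is a basis, then all are.

\subsection{$K_0(\UD)$ and the map $\gamma$}

By Proposition~\ref{span}, the hom categories of $\UD$ have finite-dimensional morphism spaces, so they are Krull--Schmidt. No nonzero object is isomorphic to a nontrivial shift of itself, since $\END$ is bounded below. Therefore $K_0(\UD)$ is a free $\A$-module.

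For $\nu\in\mathbb N[I]$, let $R(\nu)$ be the algebra generated by dots and crossings on upward strands, with $\nu_i$ strands of color $i$ in any order, subject to (U2). Let $\Af=\bigoplus_\nu\Af_\nu$ be Lusztig's integral form of one half of the quantum group \cite{Lu}. For a graded algebra, $K_0$ refers to finitely generated graded projective modules.

\begin{thm}[\cite{KL1,KL2}]\label{half}
Over any field the following hold.
\begin{enumerate}
\item[(a)] $R(\nu)$ has a basis consisting of one minimal shape for each colored permutation, with arbitrary dots at the bottom.
\item[(b)] $R(\nu)$ is a finite module over a central polynomial subalgebra generated in positive degrees, and its graded simple modules are absolutely irreducible.
\item[(c)] There is an isomorphism of $\A$-algebras $\Af\cong\bigoplus_\nu K_0(R(\nu))$ taking the generator $\theta_i$ to $[R(i)]$. The product on the right is induced by juxtaposition.
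\end{enumerate}
\end{thm}

The algebra $R(\nu)$ acts on the sum of the upward words of weight $\nu$. It also acts on the sum of the downward words, once crossings of equal colors are given a minus sign; this follows by rotating (U2). Both actions respect juxtaposition. By (c), the classes of the $E_i\one_\lambda$ and of the $F_i\one_\lambda$ satisfy the quantum Serre relations, and their divided powers lie in $K_0(\UD)$. By (U5) and Lemma~\ref{decomp} they satisfy
\begin{equation}\label{comm}
(E_iF_j-F_jE_i)1_\lambda=\delta_{ij}[\lambda_i]_i1_\lambda .
\end{equation}
These are the defining relations of $\dot{\mathbf U}$ over $\mathbb Q(q)$. We get a homomorphism $\dot{\mathbf U}\to K_0(\UD)\otimes_\A\mathbb Q(q)$, and its restriction to $\UA$ is $\gamma$.

\subsection{Surjectivity and injectivity of $\gamma$}\label{bij}

Fix $\lambda$. Let $J_k\subset\HOM(w\one_\lambda,w'\one_\lambda)$ be the span of the 2-morphisms that factor through a word of length at most $k$.

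We make a particular choice of $B$. A matching factors uniquely into three layers:
\begin{itemize}
\item a bottom layer $C$ of caps and mutually noncrossing through strands;
\item a middle layer $P$, which is a permutation;
\item a top layer $U$ of cups and mutually noncrossing through strands.
\end{itemize}
Fix a minimal shape for each possible layer. Put dots on the caps of $C$, on the cups of $U$ and at the bottom of $P$, and include the bubbles in $P$. The products $UPC$ are minimal and form a set $B$. The \emph{width} of $UPC$ is the number of strands of $P$.

\begin{lem}\label{width}
$J_k$ is spanned by the elements $UPC$ of width at most $k$.
\end{lem}

\begin{proof}
These elements lie in $J_k$. For the converse use induction on $k$, starting from $J_{-1}=0$. By Proposition~\ref{span} it suffices to treat a product $(UPC)(U'P'C')$ whose factors meet in a word of length $k$. It lies in $J_{k-1}$ unless $C$ and $U'$ are identities. In that case expand $PP'$ in terms of $B$. Each term with a cap contributes an element of $J_{k-1}$, and each other term contributes an element $UP''C'$ of width $k$.
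\end{proof}

\begin{proof}[Proof of Theorems \ref{surj} and \ref{inj}]
Let $\mathcal C_m\subset\bigoplus_\mu\UD(\lambda,\mu)$ be the full subcategory of summands of sums of shifts of words of length at most $m$. Put $K_m=K_0(\mathcal C_m)$. By Krull--Schmidt, these groups form an increasing exhaustive filtration of $K_0(\UD)[\one_\lambda]$.

Let $\overline{\mathcal C}_m$ be the quotient of $\mathcal C_m$ by the morphisms that factor through $\mathcal C_{m-1}$. Its indecomposables are those of $\mathcal C_m$ that are not in $\mathcal C_{m-1}$. Hence $K_0(\overline{\mathcal C}_m)=K_m/K_{m-1}$.

Let $T$ be the sum of all words of length $m$ with every $E$ to the left of every $F$. By (U5) and Lemma~\ref{decomp}, every word of length $m$ is isomorphic in $\overline{\mathcal C}_m$ to one of these. Therefore
\[
K_m/K_{m-1}=K_0(\overline H),\qquad\text{where }\overline H=\END(T)/J_{m-1}.
\]
By Proposition~\ref{span} and Lemma~\ref{width}, $\overline H$ is spanned by the permutation layers $P$, and they form a basis if the calculus is nondegenerate. In such a layer no upward strand crosses a downward one. By Theorem~\ref{half}(a), the juxtaposition homomorphism
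\[
H=\bigoplus_{|\nu|+|\nu'|=m}R(\nu)\otimes R(\nu')\otimes\Pi_\lambda\longrightarrow\overline H
\]
is surjective, and is bijective in the nondegenerate case.

Next we compute $K_0(H)$. A homogeneous central element of positive degree kills every graded simple $H$-module, since such a module is bounded below. By Theorem~\ref{half}(b), the simple modules are therefore modules over tensor products of two finite-dimensional algebras, and are outer tensor products of simple modules over $R(\nu)$ and $R(\nu')$. It follows that the indecomposable projectives are the outer tensor products of indecomposable projectives with $\Pi_\lambda$. By Theorem~\ref{half}(c), the map $K_0(H)\to K_0(\overline H)$ becomes
\[
\Phi_m:\bigoplus_{|\nu|+|\nu'|=m}\Af_\nu\otimes_\A\Af_{\nu'}\longrightarrow K_m/K_{m-1},
\qquad f\otimes g\longmapsto\gamma(f^+g^-1_\lambda).
\]
Here $f^+$ and $g^-$ are obtained by substituting $E_i$ and $F_i$ for $\theta_i$.

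The surjection $H\to\overline H$ takes each primitive idempotent of degree zero to a primitive idempotent or to zero, because a nonzero quotient of a local ring is local. Decomposing $1\in H$, we see that every indecomposable projective $\overline H$-module comes from $H$. So $\Phi_m$ is onto, and Theorem~\ref{surj} follows by induction on $m$.

In the nondegenerate case every $\Phi_m$ is bijective. Suppose $v\in\UA1_\lambda$ and $\gamma(v)=0$. By \eqref{comm}, some multiple of $v$ by a nonzero element of $\A$ is the image, under $f\otimes g\mapsto f^+g^-1_\lambda$, of a finite sum $\sum t_m$ with $t_m$ in the domain of $\Phi_m$. The nonzero $t_m$ with largest $m$ would lie in the kernel of $\Phi_m$. So all $t_m$ vanish and $v=0$. This proves Theorem~\ref{inj}.
\end{proof}

\section{Representing $\U(\mathfrak{sl}_n)$ on paths}\label{rep}

Now $I=\{1,\dots,n-1\}$, and $Q_{ij}(u,v)=u+v$ for $|i-j|=1$. We ignore the grading. Fix $N$ and let $K=\Bbbk(z_1,\dots,z_N)$ be the field of rational functions.

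\subsection{Defining the representation}

A \emph{state} is a function $S:\{1,\dots,N\}\to\{0,\dots,n-1\}$. Its weight $\lambda$ is given by $\lambda_i=|S^{-1}(i)|-|S^{-1}(i-1)|$. Let $S\pm a$ denote $S$ with the value $S(a)$ changed by $\pm1$. If $S(a)=i-1$, we call $S\to S+a$ a \emph{step} of \emph{color} $i$, \emph{label} $a$ and \emph{value} $(-1)^iz_a$. Put
\[
c_i^S(u)=\frac{\prod_{S(a)=i-1}\big(u-(-1)^iz_a\big)}{\prod_{S(a)=i}\big(u-(-1)^iz_a\big)},\qquad \bar c_i^S=1/c_i^S .
\]
The zeros of $c^S_i$ are the values of the $i$-steps leaving $S$, and its poles are the values of the $i$-steps entering $S$. All are simple. For a step $S\to S+a$ of color $i$ and value $\xi$, inspection gives
\begin{equation}\label{shift}
c_j^{S+a}(u)=A_{ji}(u,\xi)\,c_j^S(u)\qquad\text{for all }j.
\end{equation}
Let $r(S,a)\ne0$ be the residue of $c_i^{S+a}$ at $\xi$. By \eqref{shift}, the residue of $\bar c_i^S$ at $\xi$ is $r(S,a)^{-1}$. If $S\to S+b$ is another step, of color $j$ and value $\zeta$, then \eqref{shift} also gives
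\begin{equation}\label{square}
r(S+a,b)=A_{ij}(\xi,\zeta)\,r(S,b).
\end{equation}

A \emph{path} for $w\one_\lambda$ starts at a state of weight $\lambda$ and reads $w$ from right to left. It takes an $i$-step forward for each $E_i$ and backward for each $F_i$. With the starting state $S$ understood, we write a path as $\ket{a_1,\dots,a_m}$, listing its labels in the order of the letters.

Let $\Gamma(w\one_\lambda)$ be the $K$-vector space with basis the paths. Each generator will act by a linear map that preserves the two end states. Inside a longer word it acts on the corresponding part of the path. Generators in disjoint positions then commute, as they must.

The dot multiplies a step by its value. The cups and caps, starting at the state $S$, are
\begin{align*}
\eta(1)&=\sum_a\ket{a,a},&\epsilon\ket{a,b}&=\delta_{ab},\\
\eta'(1)&=\sum_a r(S-a,a)\ket{a,a},&\epsilon'\ket{a,b}&=\delta_{ab}\,r(S,a)^{-1},
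\end{align*}
where the sums run over the labels that give paths. For a path $\ket{a,b}$ for $E_iE_j$ with values $\xi,\zeta$, put $\psi\ket{a,b}=0$ if $a=b$, and otherwise
\begin{equation}\label{cross}
\psi\ket{a,b}=p_{ij}(\xi,\zeta)\ket{b,a}+\frac{\delta_{ij}}{\xi-\zeta}\ket{a,b},
\qquad
p_{ij}(\xi,\zeta)=\begin{cases}(\xi-\zeta)^{-1}&j=i,\\ \xi+\zeta&j=i+1,\\ 1&\text{otherwise.}\end{cases}
\end{equation}
Equal labels occur on $E_iE_j$ only when $i=j+1$. For $a\ne b$ we have
\begin{equation}\label{pp}
p_{ij}(\xi,\zeta)\,p_{ji}(\zeta,\xi)=(-1)^{\delta_{ij}}A_{ij}(\xi,\zeta)\neq0 .
\end{equation}

\subsection{Checking the relations}

\begin{prop}\label{action}
These maps satisfy (U1)--(U5). In a region with state $S$, the series $c_i(u)$ acts as $c_i^S(u)$.
\end{prop}

\begin{proof}
(U1). The zigzag identities reduce to $1\cdot1=1$ and $r(S,a)r(S,a)^{-1}=1$. Either rotation of the dot multiplies a backward step by its value. Corresponding entries of the two rotations of $\psi$ differ by the product of $r$ along the input path, divided by the product along the output path. This ratio is $1$, since $r(S,a)r(S+a,b)$ is symmetric in $a,b$ by \eqref{square}.

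(U2). We use the polynomial representation \cite[Proposition 2.3]{KL1}. It assigns $K[x_1,\dots,x_m]$ to each upward word of length $m$ and lets dots act by multiplication. A crossing of colors $i,j$ at positions $k,k+1$ acts by
\[
f\longmapsto\frac{f-s_kf}{x_k-x_{k+1}}\ \ (j=i),\qquad
f\longmapsto(x_k+x_{k+1})s_kf\ \ (j=i+1),\qquad
f\longmapsto s_kf\ \ \text{otherwise},
\]
where $s_k$ exchanges $x_k$ and $x_{k+1}$. These operators satisfy (U2).

Fix the starting state, and send $f$ to the sum of all paths, each weighted by $f$ evaluated at the values of its steps. This map is onto, because different paths give different points of $K^m$. It intertwines the dots. It also intertwines the crossings. Indeed, on an output path with $a_k\ne a_{k+1}$ this is \eqref{cross}. An output path with $a_k=a_{k+1}$ occurs only for $j=i+1$, and there $x_k+x_{k+1}$ vanishes. So our operators are a quotient of the polynomial representation and satisfy (U2).

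(U3). Fix $S$ and $i$, and abbreviate $c=c_i^S$ and $\xi_a=(-1)^iz_a$. Let $a,a'$ range over $S^{-1}(i)$ and $b,b'$ over $S^{-1}(i-1)$. With $\alpha_a=r(S-a,a)$ and $\beta_b=r(S,b)^{-1}$, we have the partial fraction expansions
\begin{equation}\label{pf}
c(u)=[c]_+(u)+\sum_a\frac{\alpha_a}{u-\xi_a},\qquad
\bar c(u)=[\bar c]_+(u)+\sum_b\frac{\beta_b}{u-\xi_b}.
\end{equation}
The two circles with $k$ dots act by $\sum_a\alpha_a\xi_a^k=\Res u^kc$ and $\sum_b\beta_b\xi_b^k=\Res u^k\bar c$. Also $c=u^{-\lambda_i}(1+O(u^{-1}))$ and $c\bar c=1$. This proves (U3) and the last assertion.

(U4). Only the second term of \eqref{cross} contributes to a curl. The right curl on the step $S\to S+b$ and the left curl on the step $S-a\to S$ are, respectively,
\[
\sum_a\frac{\alpha_a}{\xi_b-\xi_a}=-[c]_+(\xi_b),\qquad
\sum_b\frac{\beta_b}{\xi_b-\xi_a}=[\bar c]_+(\xi_a).
\]
The equalities follow from \eqref{pf}, since $c(\xi_b)=\bar c(\xi_a)=0$.

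(U5). First take a path $\ket{e,e'}$ for $E_iF_j$ with distinct labels and values $\xi,\zeta$. Only the first term of \eqref{cross} contributes, and by \eqref{square}
\[
\sigma\ket{e,e'}=p_{ji}(\zeta,\xi)\ket{e',e},\qquad
\sigma'\ket{e',e}=p_{ij}(\xi,\zeta)\frac{r(S-e',e')}{r(S-e'+e,e')}\ket{e,e'}
=\frac{p_{ij}(\xi,\zeta)}{A_{ij}(\xi,\zeta)}\ket{e,e'}.
\]
By \eqref{pp}, both composites equal $(-1)^{\delta_{ij}}$. Caps kill these paths, so (U5) holds on them.

Equal labels occur on $E_iF_j$ or $F_jE_i$ only when $i=j$. Then only the second term of \eqref{cross} contributes:
\[
\sigma\ket{a,a}=\sum_b\frac1{\xi_b-\xi_a}\ket{b,b},\qquad
\sigma'\ket{b,b}=\sum_a\frac{\alpha_a\beta_b}{\xi_b-\xi_a}\ket{a,a}.
\]
For a rational function, $\Res$ is the sum of the residues at the finite poles. Hence
\begin{align*}
\Res\frac{\bar c(u)}{(u-\xi_a)(u-\xi_{a'})}&=\frac{\delta_{aa'}}{\alpha_a}+\sum_b\frac{\beta_b}{(\xi_b-\xi_a)(\xi_b-\xi_{a'})},\\
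\Res\frac{c(u)}{(u-\xi_b)(u-\xi_{b'})}&=\frac{\delta_{bb'}}{\beta_b}+\sum_a\frac{\alpha_a}{(\xi_b-\xi_a)(\xi_{b'}-\xi_a)}.
\end{align*}
Multiplied by $\alpha_{a'}$ and by $\beta_b$, respectively, these are the matrix entries of the two relations in (U5).
\end{proof}

\subsection{Nondegeneracy}

\begin{proof}[Proof of Theorem \ref{nondeg}]
By Proposition~\ref{span}, it remains to show that $B$ is linearly independent. Bending the lower endpoints up around the left side, we may work in $\HOM(\one_\lambda,w\one_\lambda)$.

A linear relation has the form $\sum_Mf_MD_M=0$. Here $D_M$ is the chosen shape for the matching $M$, and $f_M$ is a polynomial over $\Pi_\lambda$ in the dots on its arcs. Suppose that some $f_M$ is nonzero. Among such matchings choose $M$ with the largest number $\ell$ of crossings. Choose $d$ so that $f_M$ involves only the first $d$ non-leading coefficients of each $c_i$.

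Take $N$ large and a state $S$ of weight $\lambda$ whose fibers all have at least $d+|w|$ elements. Give the arcs $\kappa$ of $D_M$ distinct labels $a_\kappa$. For an arc of color $i$, choose $S(a_\kappa)=i-1$ if the outer region lies to the right of the oriented arc, and $S(a_\kappa)=i$ otherwise. Put the state $S$ in the outer region and change the coordinate $a_\kappa$ whenever $\kappa$ is crossed. This gives a state in every region of $D_M$, and hence a path $\mathbf a$ along the top.

We compute the coefficient of $\mathbf a$ in $\sum f_{M'}D_{M'}$ applied to the empty path at $S$. The contribution of $D_{M'}$ is a sum over labellings of its edges. By \eqref{cross}, in a nonzero term two distinct labels meet at each crossing, and they either cross or touch and turn away.

The label $a_\kappa$ occurs at just two boundary points, so it traces a curve joining the ends of $\kappa$. If two arcs of $M$ interlace, the corresponding curves must cross. This requires $\ell$ different crossings of $D_{M'}$, and $D_{M'}$ has at most $\ell$. So the labels go straight through every crossing. Thus $M'=M$, and the labelling is the one we started with.

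The weight of this labelling is a product of nonzero factors $p_{ij}$ and $r^{\pm1}$. We conclude that $f_M$ vanishes when the dots are replaced by the values $\pm z_{a_\kappa}$ and each $c_i$ by $c_i^S$.

But these quantities are algebraically independent over $\Bbbk$. To see this, put $h_k(t)=\prod_{S(a)=k}(1-z_at)$, so that
\[
u^{\lambda_i}c_i^S(u)=h_{i-1}(t)/h_i(t),\qquad t=(-1)^i/u .
\]
Remove the factors $1-z_{a_\kappa}t$ from the $h_k$. The first $d$ nonconstant coefficients of what remains are, up to sign, elementary symmetric functions in disjoint sets of at least $d$ other variables. Together with the $z_{a_\kappa}$, they are algebraically independent. Modulo $t^{d+1}$, restoring the removed factors is an invertible polynomial change of these coefficients. So is passing from $(h_0,\dots,h_{n-1})$ to $(h_0,h_0/h_1,\dots,h_{n-2}/h_{n-1})$.

Hence $f_M=0$, a contradiction.
\end{proof}

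Theorems \ref{surj}--\ref{nondeg} are now proved, and with them Proposition~\ref{iso}.

\begin{thebibliography}{RoWe}

\bibitem[Br]{Br} J.~Brundan, Graded triangular bases, arXiv:2305.05122.

\bibitem[BE]{BE} J.~Brundan and A.~Ellis, Super Kac--Moody 2-categories, \emph{Proc. London Math. Soc.} 115 (2017), 925--973.

\bibitem[BSW]{BSW} J.~Brundan, A.~Savage and B.~Webster, Heisenberg and Kac--Moody categorification, arXiv:1907.11988.

\bibitem[BWW]{BWW} J.~Brundan, W.~Wang and B.~Webster, Categorification of quasi-split iquantum groups, arXiv:2505.22929.

\bibitem[Du]{Du} B.~Dupont, Rewriting modulo isotopies in Khovanov--Lauda--Rouquier's categorification of quantum groups, arXiv:1907.09901.

\bibitem[EL]{EL} B.~Elias and A.~Lauda, Trace decategorification of the Hecke category, \emph{J. Algebra} 449 (2016), 615--634.

\bibitem[GS]{GS} M.~de Graaf and A.~Schrijver, Making curves minimally crossing by Reidemeister moves, \emph{J. Combin. Theory Ser. B} 70 (1997), 134--156.

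\bibitem[KL1]{KL1} M.~Khovanov and A.~Lauda, A diagrammatic approach to categorification of quantum groups I, \emph{Represent. Theory} 13 (2009), 309--347.

\bibitem[KL2]{KL2} M.~Khovanov and A.~Lauda, A diagrammatic approach to categorification of quantum groups II, \emph{Trans. Amer. Math. Soc.} 363 (2011), 2685--2700.

\bibitem[KL3]{KL3} M.~Khovanov and A.~Lauda, A diagrammatic approach to categorification of quantum groups III, arXiv:0807.3250. Published as: A categorification of quantum $\mathfrak{sl}(n)$, \emph{Quantum Topol.} 1 (2010), 1--92; erratum, 2 (2011), 97--99.

\bibitem[La]{La} A.~Lauda, A categorification of quantum $\mathfrak{sl}(2)$, \emph{Adv. Math.} 225 (2010), 3327--3424.

\bibitem[Lu]{Lu} G.~Lusztig, \emph{Introduction to Quantum Groups}, Birkh\"auser, 1993.

\bibitem[Ri]{Ri} G.~Ringel, Teilungen der Ebene durch Geraden oder topologische Geraden, \emph{Math. Z.} 64 (1956), 79--102.

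\bibitem[RoWa]{RoWa} L.-H.~Robert and E.~Wagner, A closed formula for the evaluation of foams, \emph{Quantum Topol.} 11 (2020), 411--487.

\bibitem[RoWe]{RoWe} D.~Rose and P.~Wedrich, Deformations of colored $\mathfrak{sl}(N)$ link homologies via foams, arXiv:1501.02567.

\bibitem[We]{We} B.~Webster, Unfurling Khovanov--Lauda--Rouquier algebras, arXiv:1603.06311.

\end{thebibliography}

\end{document}
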